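\documentclass[10pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=1pt,topsep=3pt,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ob}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathbb F_2}

\title{Obstructions with No $K_5$ Minor for All Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulrigg recently showed that the torus has $74$ minor obstructions without a $K_5$ minor, the smallest on $10$ vertices and the largest on $14$. We study these three numbers for the orientable surface of any genus $g$. The smallest obstruction without a $K_5$ minor has exactly $4g+6$ vertices. This follows from the sharp bound $\lfloor (n-2)/4\rfloor$ on the genus of an $n$-vertex graph without a $K_5$ minor. At the other end no linear bound holds: some of these obstructions contain a square grid with $\Omega(g^2)$ vertices. Their number is at least $2^{\Omega(g^2/\log^2 g)}$. The first result uses Wagner's decomposition and the four color theorem. The other two use a small toroidal obstruction to make the genus of a graph depend on the distances in a prescribed planar tiling.
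\end{abstract}

\section{Introduction}

The theorems of Kuratowski and Wagner from the 1930s describe the planar graphs by two excluded graphs, $K_5$ and $K_{3,3}$. In 1990, Robertson and Seymour showed that a finite description of this kind exists for every surface~\cite{RS}. The sphere is still the only orientable surface for which it has been found.

Write $\gamma(G)$ for the orientable genus of $G$. A \emph{$g$-obstruction} is a graph of genus greater than $g$ whose proper minors all have genus at most $g$. More than $17{,}000$ are known for $g=1$~\cite{MW}, and complete lists exist only within restricted classes. Gagarin, Myrvold and Chambers found the four that have no $K_{3,3}$ minor~\cite{GMC}. Let $\Ob_g$ be the set of $g$-obstructions with no $K_5$ minor, up to isomorphism. Thus $\Ob_0=\{K_{3,3}\}$. By a computer-assisted proof, Ulrigg showed that $\Ob_1$ consists of $74$ graphs whose orders range from $10$ to $14$, and he raised the corresponding problem for other surfaces~\cite{Ulrigg}.

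For general $g$, Seymour bounded the order of an obstruction by a doubly exponential function~\cite{Seymour}. Houdaigoui and Kawarabayashi recently stated the upper bound $g^{2+o(1)}$~\cite{HK}, which we discuss in Section~\ref{sec:remarks}. They give $\Omega(g)$, attained by disjoint copies of $K_{3,3}$, as the known lower bound. If $K_5$ minors are permitted, a quadratic lower bound can in fact be read off from two older results. A projective-planar graph of face-width $r\ge3$ has genus $\lfloor r/2\rfloor$~\cite{FHRR}, and the minor-minimal ones have $2r^2-r$ edges~\cite{Randby}. These examples depend on a highly connected nonplanar grid, which a graph with no $K_5$ minor cannot contain. In view of Ulrigg's list, one might therefore expect the graphs in $\Ob_g$ to have linear order. We determine the least order exactly and show that this expectation is false.

\begin{theorem}\label{thm:main}
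There is a constant $c>0$ for which the following hold.
\begin{enumerate}
\item For every $g\ge0$, the least number of vertices of a graph in $\Ob_g$ is exactly $4g+6$.
\item For all sufficiently large $g$, some graph in $\Ob_g$ contains a square grid with at least $cg^2$ vertices as a subgraph.
\item For all sufficiently large $g$, we have $|\Ob_g|\ge 2^{cg^2/\log^2g}$.
\end{enumerate}
\end{theorem}

We do not list $\Ob_g$ for any $g\ge2$, and we do not prove upper bounds matching (ii) and (iii). The proofs do not use the enumeration in~\cite{Ulrigg}.

Section~\ref{sec:prelim} collects the basic constructions, and Section~\ref{sec:small} proves the genus bound behind (i). Section~\ref{sec:gadget} inserts copies of a small graph into a plane graph and bounds the resulting genus by the rank of a matrix. Section~\ref{sec:tiling} uses this bound to place a prescribed tiling inside an obstruction. Section~\ref{sec:completion} chooses the tilings and completes the proof. Table~\ref{tab:results} compares the results with the two known cases.

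\begin{table}[ht]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Quantity for $\Ob_g$ & $g=0$ & $g=1$~\cite{Ulrigg} & General $g$ & Proved in\\
\midrule
Least order & $6$ & $10$ & $4g+6$ & Section~\ref{sec:small}\\
Greatest order & $6$ & $14$ & $\Omega(g^2)$ & Section~\ref{sec:square}\\
Number of graphs & $1$ & $74$ & $2^{\Omega(g^2/\log^2g)}$ & Section~\ref{sec:hexagon}\\
\bottomrule
\end{tabular}
\caption{Obstructions with no $K_5$ minor.}\label{tab:results}
\end{table}

\section{Preliminaries and basic constructions}\label{sec:prelim}

Our terminology for embeddings is that of~\cite{MT}. Auxiliary graphs may have loops and parallel edges, which do not affect the genus. We use two standard facts from~\cite{MT}. The genus is additive over components, and a minimum genus embedding of a connected graph is cellular.

\subsection{Gluing embeddings}

\begin{lemma}\label{lem:glue}
Let a graph be embedded in a closed orientable surface, which may be disconnected. Each of the following operations can be performed so that the surface stays orientable and its Euler characteristic falls by two.
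\begin{enumerate}
\item Identify two vertices.
\item Identify two disjoint edges, matching their ends in a prescribed way.
\item Delete two vertices of degree three that lie in different components of the surface, and identify their neighbors in prescribed pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove two open disks whose boundaries meet the graph exactly in the vertices to be identified, and glue the boundaries. In (iii) these are thin disks containing the two deleted stars. A circle with at most two marked points has a reflection fixing them, so in (i) and (ii) the gluing can respect the orientation. In (iii) we may reverse the orientation of one component.
\end{proof}

\begin{corollary}\label{cor:glue}
If $G_1\cap G_2$ is an edge, then $\gamma(G_1\cup G_2)\le\gamma(G_1)+\gamma(G_2)$. If any two of $G_1,G_2,G_3$ intersect in the same triangle, then $\gamma(G_1\cup G_2\cup G_3)\le\gamma(G_1)+\gamma(G_2)+\gamma(G_3)+1$.
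\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:glue}(ii). For the second claim, take disjoint copies with triangles $a_ib_ic_i$. Identify $a_1b_1$ with $a_2b_2$, then $b_2c_2$ with $b_3c_3$, and finally $a_3c_3$ with $a_1c_1$.
\end{proof}

\subsection{Wagner's decomposition}

A \emph{piece} is a simple plane triangulation on at least four vertices in which every triangle bounds a face. A \emph{triangle sum} is a graph obtained from a triangle by repeatedly attaching a new piece along a triangle that is already present. We use Wagner's theorem~\cite{Wagner} in the following form; see~\cite[Theorem~7.3.4]{Diestel}.

\begin{theorem}\label{thm:wagner}
An edge-maximal simple graph with no $K_5$ minor and at least three vertices is a triangle sum, the Wagner graph $V_8$, or the union of two smaller graphs that intersect in an edge.
\end{theorem}

The graph $V_8$ has eight vertices and is toroidal. Also, the union of two graphs that intersect in a clique has a $K_5$ minor only if one of them does.

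\subsection{Intersection forms}

All linear algebra is over $\F$. The \emph{rank} $\rk X$ and the \emph{kernel} of a graph $X$ are those of its adjacency matrix. The rank is even and does not increase on passing to an induced subgraph. Deleting a vertex of degree one together with its neighbor lowers the rank by exactly two. We call this \emph{stripping a leaf}.

Let $Z(G)$ be the cycle space of a connected graph $G$. A rotation system of genus $h$ gives an alternating form $\omega$ on $Z(G)$, the intersection number modulo two. Its rank is $2h$, because $Z(G)$ maps onto the first homology group of the surface. Lower bounds for the genus by ranks of such forms appear in the work of Mohar~\cite{Mohar} and of Fulek and Kyn\v{c}l~\cite{FK}.

\begin{lemma}\label{lem:form}
At each vertex $v$, choose a linear order $<_v$ of the edge ends that induces the rotation. Then
\begin{equation}\label{eq:form}
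\omega(x,y)=\sum_{e}x_ey_e+\sum_v\ \sum_{e<_v e'}x_ey_{e'}.
\end{equation}
\end{lemma}
\begin{proof}
Draw $x$ and $y$ along the edges as parallel strands. On a common edge, the strand of $x$ comes first at exactly one end. In a small disk around $v$, join the ends of the $x$-strands in pairs by chords, and do the same for $y$. The number of crossings between $x$ and $y$ in this disk has the parity of the number of pairs consisting of an $x$-end and a later $y$-end. Now sum over $v$.
\end{proof}

For a face $f$ of a connected plane graph $P$, let $\partial f\in Z(P)$ be its boundary. These vectors span $Z(P)$ and have sum zero. The next lemma turns over a part of $P$. It is modeled on the cutting of projective embeddings in~\cite{FHRR}.

\begin{lemma}\label{lem:flip}
Let $P$ be a connected plane graph and let $S\subseteq V(P)$. At each $v\in S$ choose two corners, lying in distinct faces $f_v,f'_v$. Suppose that all degrees are even in the graph $X$ on the faces with edges $f_vf'_v$, $v\in S$. Then $P$ has an embedding of genus $\frac12\rk X$ in which the rotation at each $v\in S$ is obtained from the plane rotation by reversing one of the two intervals between the chosen corners.
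\end{lemma}
\begin{proof}
Place a point in every face, and join each $v\in S$ to two of these points through its chosen corners. This gives a plane graph with even degrees that crosses no edge of $P$. Color its regions properly with two colors, and call the edges of $P$ in regions of one color \emph{negative}. Let $N_v$ be the set of negative edge ends at $v$. For $v\in S$ it is one of the two intervals. For any other $v$ it is empty or contains all ends at $v$.

Reverse the order of $N_v$ at every vertex. The form of the plane embedding is zero, so by~\eqref{eq:form} the new form is
\[
\sum_v\ \sum_{\substack{e,e'\in N_v\\ e\ne e'}}x_ey_{e'}=\sum_v x(N_v)\,y(N_v),\qquad\text{where } x(N_v)=\sum_{e\in N_v}x_e.
\]
Here the terms $x_ey_e$ cancel because each negative edge has two ends. If $x=\sum_f\xi(f)\partial f$, then $x(N_v)=\xi(f_v)+\xi(f'_v)$ for $v\in S$, and $x(N_v)=0$ otherwise. The matrix of the form on the vectors $\partial f$ is therefore the Laplacian of $X$. Since the degrees are even, this is the adjacency matrix.
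\end{proof}

\section{The smallest obstructions}\label{sec:small}

This section proves the following bound, from which Theorem~\ref{thm:main}(i) follows.

\begin{theorem}\label{thm:genus}
A graph with $n\ge2$ vertices and no $K_5$ minor has genus at most $\lfloor(n-2)/4\rfloor$. Equality holds for $K_{3,n-3}$ when $n\ge4$.
\end{theorem}

Attaching a graph along a triangle costs at most one extra handle. Section~\ref{sec:attach} shows that many of these handles can be saved when the triangles lie in one triangulation. Section~\ref{sec:sums} reduces the general case to this one.

\subsection{Attaching graphs to a triangulation}\label{sec:attach}

\begin{lemma}\label{lem:attach}
Let $B$ be a simple triangulation of the sphere with $n\ge4$ vertices. Let $\Delta_1,\dots,\Delta_T$ be triangles of $B$ bounding disks $D_1,\dots,D_T$ with disjoint interiors. Let $H_1,\dots,H_T$ be graphs, disjoint outside $B$, with $H_i\cap B=\Delta_i$. Then
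\[
\gamma(B\cup H_1\cup\dots\cup H_T)\le\sum_i\gamma(H_i)+\frac{n+2T-2}{4}.
\]
\end{lemma}
\begin{proof}
Regard the vertices of $B$ as small disks. Suppose we have $s$ disjoint directed simple closed curves. Each avoids the edges, meets at least one vertex, and meets any vertex in at most one chord. Suppose also that after each chord, at a vertex $a$ say, the curve enters a disk $D_i$ with corner $a$, and that no other chord at $a$ has an end in $D_i$. We say that this chord \emph{uses} $\Delta_i$, and we require that no $\Delta_i$ be used twice. We claim that
\begin{equation}\label{eq:save}
\gamma(B\cup H_1\cup\dots\cup H_T)\le\sum_i\gamma(H_i)+T-s.
\end{equation}

Cut along the curves and cap the holes, obtaining $s+1$ spheres. The chords divide each vertex into copies, and the copies and chords of one vertex form a tree. Embed each $H_i$ in its own surface of genus $\gamma(H_i)$.

Suppose a chord at $a$ uses $\Delta_i=abc$. The edges $ab$ and $ac$ of $B$ now end at the two copies of $a$ on either side of this chord. Identify the edges $ab$ of $H_i$ and $B$, and then the edges $ac$. The latter edges are disjoint at that moment, by the tree structure of the copies. Thus Lemma~\ref{lem:glue}(ii) applies twice, and the second step rejoins the two copies of $a$. If $\Delta_i$ is unused, attach $H_i$ by identifying an edge and then the third vertex. At the end all copies have been rejoined, and the surface is connected. Its Euler characteristic is $2(s+1)+\sum_i(2-2\gamma(H_i))-4T$, which proves~\eqref{eq:save}.

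To find the curves, form a plane graph $I$ from $V(B)$ by adding a vertex inside each $D_i$, adjacent to the three corners of $D_i$. The edges of $B$ are not included. If $I$ has $k$ components and $F$ faces, Euler's formula gives $F=2T-n+k+1$. By~\eqref{eq:save}, it suffices to find
\[
s\ge\frac{2T-n+2}{4}=\frac{F+1-k}{4}
\]
curves. If $I$ is a disconnected forest, then $s=0$ suffices.

Suppose $I$ has a cycle. Then every face boundary contains a cycle. By the four color theorem~\cite{RSST}, there are at least $F/4$ faces no two of which share an edge. Choose a cycle in the boundary of each. These cycles are edge-disjoint, so they share none of the added vertices, which have degree three. They do not cross, since each face lies on one side of each cycle. Direct them arbitrarily. Whenever one passes from $a$ to $b$ through $D_i$, redraw it just inside $D_i$ along the edge $ab$. Taking disjoint chords in the vertices gives at least $F/4$ curves as required.

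Finally suppose $I$ is a tree. Then one curve suffices. Every $D_i$ is a face, and $T\ge2$ since $n\ge 4$. Some $\Delta_i=abc$ has two vertices $b,c$ that are leaves of $I$. Let $bcv$ be the other face at $bc$, so $v\ne a$. Delete $bc$ from $B$. Draw a curve from $a$ through the resulting face to $v$, and return along the path of $I$ from $v$ to $a$, redrawn as above. Its chord at $a$ uses $\Delta_i$. The proof of~\eqref{eq:save} does not need the edge $bc$ of $B$, and $H_i$ restores it.
\end{proof}

\subsection{Triangle sums}\label{sec:sums}

The pieces and triangles of a triangle sum $U$, joined by containment, form a tree. A \emph{branch} at a triangle $\Delta$ is the union of the pieces in one component of this tree minus $\Delta$. Its \emph{first piece} is the one containing $\Delta$. A \emph{cluster} at $\Delta$ is a nonempty union of branches at $\Delta$, and is again a triangle sum. Its \emph{weight} is its number of vertices outside $\Delta$, and its \emph{type} is its weight modulo four.

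\begin{lemma}\label{lem:clusters}
Let $B_0$ be a piece of a triangle sum $U$. Then $U$ is the union of a triangulation $B\supseteq B_0$ and clusters of types $0,1,2$, which meet $B$ exactly in their triangles and are disjoint outside $B$. The clusters of types $1$ and $2$ are attached at faces of $B$, with at most one of each type at a face. A face of $B_0$ with no other branch, or with just one other branch whose type is $1$, remains a face of $B$.
\end{lemma}
\begin{proof}
Start with $B=B_0$, and consider the branches beyond one face. Set aside clusters of type $0$ as long as possible. If nothing remains, or what remains has type $1$ or $2$, this face is finished. If it has type $3$ and at least two branches, divide it into two clusters. Neither has type $0$, so their types are $1$ and $2$, and again the face is finished. Otherwise a single branch of type $3$ remains. Insert its first piece into the face, and continue with the new faces. The process ends because $B$ grows.
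\end{proof}

\begin{proposition}\label{prop:sums}
Let $U$ be a triangle sum with $n$ vertices.
\begin{enumerate}
\item $\gamma(U)\le(n-2)/4$.
\item If $n\equiv3\pmod4$ and $H$ is any graph for which $H\cap U$ is a triangle $\Delta$, then $\gamma(H\cup U)\le\gamma(H)+(n-3)/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$, proving (i) before (ii). The case $n=3$ is trivial.

Suppose first that every piece is $K_4$ and shares at most one of its triangles with other pieces. Then $U$ consists of a triangle and $n-3$ common neighbors of its vertices. It is planar for $n\le5$. By Corollary~\ref{cor:glue}, up to four such neighbors can be added with one handle, as two groups of at most two. This gives (i) in this case.

Otherwise choose a piece $B_0$ that has at least five vertices or at least two shared triangles, and apply Lemma~\ref{lem:clusters}. Every cluster omits at least two vertices of $U$. We build an embedding in three steps.

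First, replace each cluster of type $1$ by a single vertex of degree three inside its face. Apply Lemma~\ref{lem:attach} to the resulting triangulation and the clusters of type $2$. By (i), such a cluster of weight $\nu$ has genus at most $\lfloor(\nu+1)/4\rfloor=(\nu-2)/4$.

Second, consider a cluster of type $1$ and weight $\nu$. Adding a vertex adjacent to its triangle gives a triangle sum on $\nu+4<n$ vertices, of genus at most $\lfloor(\nu+2)/4\rfloor=(\nu-1)/4$. Lemma~\ref{lem:glue}(iii) restores the cluster with that many handles.

Third, add each cluster of type $0$ and weight $\nu$ with $\nu/4$ handles, using (ii).

In the bound of Lemma~\ref{lem:attach}, a cluster of type $1$ contributes $1/4$ and a cluster of type $2$ contributes a further $2/4$. Thus every cluster contributes a quarter of its weight in all, and $\gamma(U)\le(n-2)/4$.

For (ii), regard $U$ as a cluster of type $0$ at $\Delta$. If it divides into two clusters of type $0$, apply (ii) twice. If it divides into two of type $2$, with weights $\nu_1,\nu_2$, then Corollary~\ref{cor:glue} gives
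\[
\gamma(H\cup U)\le\gamma(H)+\frac{\nu_1-2}4+\frac{\nu_2-2}4+1=\gamma(H)+\frac{n-3}4.
\]
A cluster of type $3$ with several branches contains a cluster of even type. Hence in the remaining case $U$ consists of one branch, possibly together with a second branch of type $1$. Let $B_0$ be the first piece of the former branch. In Lemma~\ref{lem:clusters}, the triangle $\Delta$ remains a face and receives no cluster of type $2$. Repeat the three steps with $H$ as one more attached graph at $\Delta$ in Lemma~\ref{lem:attach}. The second step now needs (i) for at most $n$ vertices, which is available. We obtain $\gamma(H\cup U)\le\gamma(H)+n/4$, and rounding down gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We may assume that the graph is edge-maximal and that $n\ge3$. Apply Theorem~\ref{thm:wagner}. Triangle sums are covered by Proposition~\ref{prop:sums}, and $\gamma(V_8)=1$. For a union along an edge the quantity $n-2$ is additive, so induction and Corollary~\ref{cor:glue} apply. Equality for $K_{3,n-3}$ is Ringel's formula $\gamma(K_{3,k})=\lceil(k-2)/4\rceil$~\cite{Ringel}.
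\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Theorem~\ref{thm:genus}, every graph in $\Ob_g$ has at least $4g+6$ vertices. The graph $K_{3,4g+3}$ has this order, has genus $g+1$, and has no $K_5$ minor. So one of its minors belongs to $\Ob_g$.
\end{proof}

\section{Replacing a vertex by two pairs of twins}\label{sec:gadget}

Let $\Psi$ consist of vertices $a,b_1,\dots,b_4$, two vertices $p_1,p_2$ with neighborhood $\{a,b_1,b_2\}$, and two vertices $q_1,q_2$ with neighborhood $\{a,b_3,b_4\}$. We call the last four vertices \emph{twins}. Obtain $\Gamma$ from $\Psi$ by adding vertices $c_1,\dots,c_4$ and the edges
\[
b_1c_1,\quad b_2c_2,\quad b_3c_3,\quad b_4c_4,\quad c_2c_3,\quad c_4c_1,\quad ac_2.
\]
Put $\Gamma^+=\Gamma+c_1c_2+c_3c_4$. The graph $\Psi$ and the embedding of it below come from~\cite[Section~6]{Ulrigg}, where it is called $\Psi_3$. The nontoroidal minor in the next proof is the graph $\mathfrak T_6$ of that paper.

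\begin{lemma}\label{lem:gadget}
The graph $\Gamma$ is nonplanar, and $\gamma(\Gamma^+)\ge2$. Some torus embedding of $\Gamma$ has a disk face on which $c_1,c_3,c_2,c_4$ occur in this cyclic order.
\end{lemma}
\begin{proof}
Contracting all vertices of $\Gamma$ other than $a,b_1,b_2,p_1,p_2$ to one vertex gives $K_{3,3}$.

In $\Gamma^+$, contract $c_1c_2$ to $u$ and $c_3c_4$ to $w$. There is a $K_{3,3}$ with parts $\{p_1,p_2,u\}$ and $\{a,b_1,b_2\}$, and a disjoint $K_{2,3}$ with parts $\{b_3,b_4\}$ and $\{q_1,q_2,w\}$. In a torus embedding, the $K_{2,3}$ would lie in a disk face of the $K_{3,3}$. One of $q_1,q_2,w$ would then lie inside the cycle through the other two. This is impossible, since each has a neighbor in the $K_{3,3}$.

Give $a,p_1,p_2,q_1,q_2$ the rotations $(p_1q_1p_2q_2)$, $(ab_1b_2)$, $(ab_2b_1)$, $(ab_4b_3)$ and $(ab_3b_4)$ in $\Psi$. There are two faces of length four and the face
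\[
a\,p_1\,b_1\,p_2\,a\,q_2\,b_3\,q_1\,a\,p_2\,b_2\,p_1\,a\,q_1\,b_4\,q_2,
\]
so the genus is one. In this face draw the paths $b_3c_3c_2b_2$ and $b_4c_4c_1b_1$, and join $c_2$ to the appearance of $a$ between $b_3$ and $b_2$. The face between the two paths has the required order.
\end{proof}

Let $P$ be a connected plane graph, and let $S$ be a set of vertices of degree four incident with no loops. At each $v\in S$ label the edges $e_1,\dots,e_4$ in cyclic order. Let $f_v$ and $f'_v$ be the faces at the corners $e_1e_2$ and $e_3e_4$. Form $G(P,S)$ by replacing each $v\in S$ with a copy $\Gamma_v$ of $\Gamma$, where $e_i$ now ends at $c_i$. The \emph{face graph} of $P$ has the faces as vertices, two being adjacent when they share a vertex of $P$.

\begin{proposition}\label{prop:rank}
Put $G=G(P,S)$.
\begin{enumerate}
\item $G$ has no $K_5$ minor.
\item If $P$ has an embedding of genus $h$ in which $e_1,e_2$ alternate with $e_3,e_4$ at every $v\in S$, then $\gamma(G)\le h+|S|$.
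\item Suppose that for every $v\in S$ the four faces at $v$ are distinct, and $v$ is the only common vertex of $f_v$ and $f'_v$. Then the face graph has a subgraph $X$ with even degrees, containing every edge $f_vf'_v$, such that $\gamma(G)\ge|S|+\frac12\rk X$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each $\Gamma_v$, delete the twins and add the triangles $ab_1b_2$ and $ab_3b_4$. The result can be drawn in a disk with $c_1,\dots,c_4$ in order on the boundary. Thus $G$ is a subgraph of a planar graph with copies of $K_4$ attached along triangles. This proves (i).

For (ii), remove a small disk around each $v\in S$. Glue in the torus of Lemma~\ref{lem:gadget}, or its mirror image, with a hole in the stated face. Then extend each $e_i$ to $c_i$.

For (iii), let $\omega$ be the form of a minimum genus embedding of $G$. Fix $v\in S$. Let $W$ be the space of subsets of $E(\Gamma_v)\cup\{e_1,\dots,e_4\}$ with even degree at every vertex of $\Gamma_v$. Let $\beta$ be the bilinear form on $W$ given by those terms of~\eqref{eq:form} that belong to vertices and edges of $\Gamma_v$. Since $\Gamma_v$ is nonplanar, $\beta$ is nondegenerate on some two-dimensional subspace $U_v\subseteq Z(\Gamma_v)$. Put
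\[
W'=\{x\in W:\beta(x,U_v)=0\},\qquad Z'=W'\cap Z(\Gamma_v).
\]
As $W=U_v\oplus W'$ and $\Gamma_v$ is connected, restriction maps $W'$ onto the even subsets of $\{e_1,\dots,e_4\}$. Choose $x,y\in W'$ restricting to $\{e_1,e_2\}$ and $\{e_3,e_4\}$.

We claim that they can be chosen with $\beta(x,y)=1$. Otherwise $\beta(x+z,y+z')=0$ for all $z,z'\in Z'$. Join $e_1$ to $e_2$ and $e_3$ to $e_4$, obtaining a rotation system of $\Gamma^+$. Its form $\omega^+$ agrees with $\beta$ on any two vectors that share neither new edge. The orthogonal complement of $U_v$ in $Z(\Gamma^+)$ is spanned by $x$, $y$ and $Z'$, so $\omega^+$ vanishes on it. Hence $\omega^+$ has rank two, contrary to $\gamma(\Gamma^+)\ge2$.

At every $v\in S$, extend this choice to a linear right inverse of the restriction map. Together these maps give a linear map $\sigma:Z(P)\to Z(G)$ whose image is orthogonal to every $U_v$. The matrix with entries $\omega(\sigma\partial f,\sigma\partial f')$ is symmetric with zero diagonal, so it is the adjacency matrix of a graph $X$ on the faces. Its degrees are even because $\sum_f\partial f=0$. Faces with no common vertex have vertex-disjoint images, so $X$ lies in the face graph. The entry for $f_v,f'_v$ is $\beta(x,y)=1$. Finally, the spaces $U_v$ are nondegenerate and pairwise orthogonal, so $2\gamma(G)\ge2|S|+\rk X$.
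\end{proof}

\section{Obstructions containing a prescribed tiling}\label{sec:tiling}

A \emph{tiling} is a simple two-connected plane graph $\T$ whose bounded faces, the \emph{tiles}, are bounded by four-cycles. We call its vertices \emph{nodes} and color them properly black and white. Let $P_\T$ be the graph on the white nodes with one \emph{diagonal} edge across each tile.

A \emph{labeling} of $\T$ consists of the following data.
\begin{itemize}
\item Terminals $u_1,\dots,u_N$ and $w_1,\dots,w_N$ on two disjoint arcs of the outer cycle. A node may serve as several terminals.
\item An integer $\alpha_i\ge6$ for each $u_i$ and an integer $\beta_j\ge6$ for each $w_j$, even at black nodes and odd at white nodes.
\item Words $\kappa_i,\kappa'_j\in\{0,1\}^\lambda$ for $u_i,w_j$, where $\lambda\ge2$, and an odd integer $L\ge5$.
\end{itemize}
Put $\delta(i,j)=\alpha_i+\dist_\T(u_i,w_j)+\beta_j$, and call $(i,j)$ \emph{matched} if $\kappa_i=\kappa'_j$. The labeling is \emph{tight} if the following hold.
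\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\delta(i,j)\ge2L-2$ for all pairs, and $\delta(i,j)\ge2L$ for all matched pairs.
\item After any two opposite corners of any tile are identified, some matched pair has $\delta(i,j)=2L-2$.
\end{enumerate}
The two identifications in a tile correspond to deleting and contracting its diagonal, as they do for minor-minimal embeddings of given face-width~\cite{Randby}.

\begin{theorem}\label{thm:tiling}
There is a constant $c_0$ with the following property. Let $\T$ have a tight labeling, and let $g\ge c_0\lambda(N+L+\lambda)$. Then some $H\in\Ob_g$ contains $P_\T$, possibly with some nodes of the outer cycle identified, and has no further edges at the interior white nodes. The order of $H$ is bounded by a fixed polynomial in $g$, $|V(\T)|$ and $\sum_i(\alpha_i+\beta_i)$.
\end{theorem}

We use Proposition~\ref{prop:rank} to force $X$ to contain a long path and $\lambda$ cycles around $\T$. Since $X$ has even degrees, it must join the ends of the path a second time, and the cheapest way is across $\T$. The parities of the positions at which it meets the cycles then compare the words of the two terminals.

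\subsection{The plane graph}

\begin{construction}\label{con:graph}
Put $\rho=7(L+\lambda+5)$ and $m=2(\rho+L+4)$. We extend $\T$ to a bipartite plane graph $R_0$. A \emph{link} is a path of length two in $R_0$ whose middle node is white and lies outside $\T$.
\begin{enumerate}
\item Draw concentric circles $Q_1,\dots,Q_\lambda$ around $\T$, with $Q_1$ innermost. Draw one radial segment from $Q_1$ to $Q_\lambda$ for each terminal, in the cyclic order of the terminals. Call these segments \emph{rays}. The rays of $u_i$ and $w_j$ meet $Q_h$ in black nodes $\ell_{h,i}$ and $r_{h,j}$. Consecutive black nodes of a ray are joined by a link.
\item Join $\ell_{1,i}$ to $u_i$ by a path of length $\alpha_i$, and $r_{1,j}$ to $w_j$ by a path of length $\beta_j$. Call these paths \emph{stems}. The \emph{head} of a stem is its node at distance two from $Q_1$.
\item Make each arc of $Q_h$ between consecutive rays a chain of links. The two \emph{long arcs}, between a $u$-ray and a $w$-ray, have $m$ or $m+1$ links. The other arcs have two or three. The number is even exactly when the words of the two rays have the same $h$th letter.
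\item Outside $Q_\lambda$, link a black node $s$ to every $\ell_{\lambda,i}$ and a black node $t$ to every $r_{\lambda,j}$. Join $s$ to $t$ by a chain $Q_0$ of $m$ links, with black nodes $s=f_0,f_1,\dots,f_m=t$.
\end{enumerate}
The graph $R_0$ is two-connected, and we call its nodes \emph{old}. Inside each face other than a tile, draw $|V(R_0)|$ nested copies of the boundary cycle. Join each copy to the preceding cycle by the matching between corresponding nodes. Divide the last copy into quadrilaterals by chords. This gives a simple quadrangulation $R$ of the sphere, and we extend the coloring to it.

Let $P$ be the graph on the white nodes of $R$ with one edge across each face. Its faces are the black nodes of $R$, and its corners are the edges of $R$. Let $S$ be the set of white nodes on $Q_0,\dots,Q_\lambda$. Each $v\in S$ has degree four in $R$, and the ends of its link are opposite neighbors. Take them as $f_v,f'_v$, and put $G=G(P,S)$.
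\end{construction}

Let $D$ be the face graph of $P$. Two black nodes are adjacent in $D$ when they have a common neighbor in $R$. We regard links as edges of $D$, so that $Q_0$ is a path and $Q_1,\dots,Q_\lambda$ are even cycles of $D$. Put
\[
C=V(Q_1)\cup\dots\cup V(Q_\lambda),\qquad \Phi=C\cup V(Q_0),\qquad r_0=m+|C|-2\lambda+L-1.
\]
The number $r_0$ is even. The two arcs of $Q_h$ between $\ell_{h,i}$ and $r_{h,j}$ are both even if $\kappa_i,\kappa'_j$ have the same $h$th letter, and both odd otherwise.

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item A walk in $R$ between old nodes that leaves $R_0$ is longer than their distance in $R_0$.
\item Every edge of $D[\Phi]$ is a link, and its ends have only one common neighbor in $R$.
\item If $v\notin\Phi$ has a $D$-neighbor in $\Phi$, then either $v$ is the head of a stem, or $v$ is new and all its old $D$-neighbors lie on one link.
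\end{enumerate}
\end{lemma}
\begin{proof}
A walk that reaches the last copy of a boundary cycle is longer than any path in $R_0$. Any other walk projects to $R_0$, and the matching edges disappear under the projection. This gives (i). A new node has at most one old neighbor in $R$, which gives (ii) and the case of (iii) where $v$ is old. A new black node with an old $D$-neighbor lies in a first or second copy. In a first copy, its old $D$-neighbors are the old neighbors of the corresponding white node. In a second copy it has only one. Every old white neighbor of a node in $\Phi$ is the middle of a link, so (iii) follows.
\end{proof}

Starting at any angle, order $C$ by increasing angle around the center of the circles. The first two nodes of each of $Q_1,\dots,Q_\lambda$ together form a \emph{window}. A window has $2\lambda$ nodes. The ends of any link of $D[C]$ lie in a common window, and so do the black nodes of any ray.

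\begin{lemma}\label{lem:window}
Let $X\subseteq D$ contain $Q_1,\dots,Q_\lambda$. A vector in the kernel of $X[C]$ that vanishes on a window is zero. In particular, $\rk X[C]\ge|C|-2\lambda$.
\end{lemma}
\begin{proof}
This is a zero forcing argument. Let $z^+$ be the first node at which the vector is nonzero, and let $z$ precede it on its cycle. As $z^+$ is outside the window, every other neighbor of $z$ in $C$ comes before $z^+$. So the kernel equation at $z$ fails.
\end{proof}

\subsection{A lower bound for the rank}

\begin{proposition}\label{prop:lower}
If $X\subseteq D$ has even degrees and contains $Q_0,\dots,Q_\lambda$, then $\rk X\ge r_0$.
\end{proposition}
\begin{proof}
Neighbors are taken in $X$ and distances in $D$, unless we say otherwise. After the edges of $Q_0,\dots,Q_\lambda$ are deleted from $X$, only $s$ and $t$ have odd degree. So the remaining edges contain an $s$--$t$ path $Y$.

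\medskip\noindent\emph{Case 1: $Y$ has a node at distance at least $\rho$ from $s$.}
Order $C$ by angle starting at a ray, let $W$ be the corresponding window, and continue the order with $f_0,\dots,f_m$. By Lemma~\ref{lem:facts}(iii), a node outside $\Phi$ has at most two neighbors in $\Phi$. Call $v\notin\Phi$ \emph{useful} if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It has two neighbors in $\Phi$.
\item It has a neighbor $v'\notin\Phi$, and each of $v,v'$ has at most one neighbor in $\Phi$. If both have one, then that of $v'$ is not later than that of $v$.
\end{enumerate}
A nonisolated node outside $\Phi$ has degree at least two, so it is useful or has a useful neighbor.

Choose nodes of $Y$ at distances $7,14,\dots,\rho$ from $s$. Discard those within distance $\lambda+4$ of $s$ or $t$. At most $(3\lambda+19)/7\le\lambda+4$ are discarded, so at least $L+1$ remain. The black nodes of the rays are within distance $\lambda$ of $s$ or $t$. Hence a remaining node that lies in $\Phi$ has its neighbors on $Y$ outside $\Phi$. Each remaining node is therefore within distance two of a useful node. We obtain a set $I$ of $L+1$ useful nodes at pairwise distance at least three, none adjacent to $s$, $t$ or a ray.

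The set $Z=(C\setminus W)\cup\{f_2,\dots,f_{m-1}\}\cup I$ has $r_0$ elements. We show that its rows in the adjacency matrix are independent. Otherwise, there is a nonempty $Z'\subseteq Z$ in which every node has an even number of neighbors. No node has two neighbors in $I$, so $Z'\not\subseteq I$. Let $z^+$ be the first node of $Z'\cap\Phi$, and let $z$ precede it on its path or cycle. Then $z^+$ is the only neighbor of $z$ in $Z'\cap\Phi$. Hence $z$ has a neighbor $v\in Z'\cap I$.

If $v$ satisfies (b), then $v$ is the only neighbor of $v'$ in $Z'$. If $v$ satisfies (a), its second neighbor in $\Phi$ is $z^+$ or the predecessor $z^-$ of $z$. In the first case $z^+$ is the only neighbor of $v$ in $Z'$. In the second, $v$ is the only neighbor of $z^-$ in $Z'$. Each possibility is a contradiction.

\medskip\noindent\emph{Case 2: $Y$ stays within distance $\rho$ of $s$.}
Delete a middle link of $Q_0$ and of each long arc from $D[\Phi]$. Two components remain, with node sets $\Phi^-\ni s$ and $\Phi^+\ni t$. By Lemma~\ref{lem:facts}(i), the ends of the deleted links are at distance at least $m/2-1=\rho+L+3$ from $s$.

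Consider the paths $y_0y_1\cdots y_p$ of $X$ from $\Phi^-$ to $\Phi^+$, with $p\ge2$, whose inner nodes lie outside $\Phi$ and within distance $\rho$ of $s$. The path $Y$ contains one. Choose one with $p$ least. Its inner nodes induce a path. Among them only $y_1$ has a neighbor in $\Phi^-$, and only $y_{p-1}$ has a neighbor in $\Phi^+$. Put $Z_0=C\cup\{f_0,\dots,f_{m-1}\}$.

Suppose $p\ge L+1$. In $X[Z_0\cup\{y_1,\dots,y_{L-1}\}]$, strip leaves starting at $y_{L-1}$, and then starting at $f_{m-1}$. Since $L-1$ and $m$ are even, this leaves $X[C]$. Thus $\rk X\ge L-1+m+\rk X[C]\ge r_0$.

Now suppose $p\le L$. By Lemma~\ref{lem:facts}(i), some path of length at most $2p$ joins $y_0$ to $y_p$ in $R_0$. It cannot reach a deleted middle link. So it traverses the stem of some $u_i$, crosses $\T$, and traverses the stem of some $w_j$. By (T1),
\begin{equation}\label{eq:length}
2p\ge\delta(i,j)\ge2L-2.
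\end{equation}
If $y_0$ or $y_p$ were on $Q_0$, this path would have length at least $2L-2+2\lambda>2L$. The same applies to every choice of the two ends, so no inner node $y_k$ has a neighbor on $Q_0$.

Let $p=L$. By Lemma~\ref{lem:facts}(iii), some window $W$ contains the neighbors of $y_{L-1}$ in $C$. In $X'=X[C\cup\{y_1,\dots,y_{L-1}\}]$, consider a kernel vector that vanishes on $W\cup\{y_{L-1}\}$. The equations at $y_{L-1},\dots,y_2$ show in turn that it vanishes at $y_{L-2},\dots,y_1$. It is then zero by Lemma~\ref{lem:window}. Thus $\rk X'\ge|C|-2\lambda+L-2$. Stripping $f_{m-1},\dots,f_0$ gives $\rk X\ge m+\rk X'\ge r_0-1$. Both $\rk X$ and $r_0$ are even, so $\rk X\ge r_0$.

It remains to consider $p=L-1$. Equality holds in~\eqref{eq:length}, so $(i,j)$ is not matched. By Lemma~\ref{lem:facts}(i), the nodes $y_k$ lie on the two stems and in $\T$, and $y_1,y_{p-1}$ are the two heads. Put $Z=Z_0\cup\{y_1,\dots,y_{L-3}\}$. Stripping leaves gives
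\[
\rk X[Z]=m+L-3+\rk X[C]\ge r_0-2.
\]
Suppose $\rk X<r_0$. Then $\rk X=\rk X[Z]=r_0-2$, and the kernel $\mathcal K$ of $X[Z]$ has dimension $2\lambda$. Since the two ranks agree, each vector of $\mathcal K$, extended by zero, lies in the kernel of $X$.

Let $x\in\mathcal K$. The equations at $f_{m-1},f_{m-3},\dots,f_1$ give $x(s)=0$, and those at $y_{L-3},y_{L-5},\dots,y_2$ give $x(y_1)=0$. So $x$ restricts to a kernel vector of $X[C]$. If this restriction is zero, the equations along the two paths give $x=0$. By Lemma~\ref{lem:window}, restriction to any window is injective on $\mathcal K$, and hence bijective. Consequently,
\begin{equation}\label{eq:free}
\text{no nonempty subset $A$ of a window has }\sum_{z\in A}x(z)=0\text{ for all }x\in\mathcal K.
\end{equation}

Suppose a node $v\notin\Phi\cup\{y_1,y_{p-1}\}$ has a neighbor in $C$. By Lemma~\ref{lem:facts}(iii), and because the stems have length at least six, its neighbors in $Z\setminus\{s,y_1\}$ lie in a single window. The equation at $v$ then contradicts~\eqref{eq:free}. Hence every edge of $X$ leaving $C$ ends at $s$, $t$, $y_1$ or $y_{p-1}$. Using the even degrees along each ray, from $Q_1$ outward, we see that $X[C]$ consists exactly of the cycles and the rays of $u_i$ and $w_j$.

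Choose $h$ so that $\kappa_i,\kappa'_j$ differ in the $h$th letter. Both arcs of $Q_h$ from $\ell_{h,i}$ to $r_{h,j}$ are odd. Along either arc, each $x\in\mathcal K$ has equal values at nodes two steps apart. So $x$ takes the value $x(r_{h,j})$ at both neighbors of $\ell_{h,i}$ on $Q_h$. The equation at $\ell_{h,i}$ now says that $x$ sums to zero over the neighbors of $\ell_{h,i}$ on its ray. There is such a neighbor since $\lambda\ge2$. This contradicts~\eqref{eq:free}.
\end{proof}

\subsection{Deleting or contracting a diagonal}

Put $\gamma_0=|S|+r_0/2$.

\begin{lemma}\label{lem:critical}
For every edge $e$ of $P_\T$, both $G-e$ and $G/e$ have genus less than $\gamma_0$.
\end{lemma}
\begin{proof}
Let $P'$ be $P-e$ or $P/e$. In the incidence structure of vertices and faces, this identifies the black or the white corners of the tile of $e$. Take the matched pair $(i,j)$ given by (T2) and a shortest $u_i$--$w_j$ path after the identification. Complete it to a cycle using the two stems, the two rays, their links to $s$ and $t$, and $Q_0$. Apply Lemma~\ref{lem:flip} to $P'$ with the white nodes of this cycle and of $Q_1,\dots,Q_\lambda$, choosing the corners through which these cycles pass. In the resulting embedding, $e_1,e_2$ alternate with $e_3,e_4$ at every vertex of $S$.

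Apart from isolated nodes, the graph $X$ of that lemma has $|C|+(m+1)+(L-2)$ nodes. It consists of the two rays and $2\lambda+2$ paths, each joining $\ell_{h,i}$ to $r_{h,j}$ for some $h$. These are the arcs of the cycles, an inner path of length $L-1$, and an outer path of length $m+2$. All have even length.

Assign a common value to $\ell_{h,i}$, $r_{h,j}$ and the nodes in even position on the paths between them. On each path, assign one further value to all nodes in odd position. This gives $3\lambda+2$ parameters. The kernel equations hold at the inner nodes of the paths, and the equations at $\ell_{h,i}$ and $r_{h,j}$ coincide. So the kernel has dimension at least $2\lambda+2$, and $\rk X\le r_0-2$. Proposition~\ref{prop:rank}(ii) gives $\gamma(G(P',S))\le\gamma_0-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
By Lemma~\ref{lem:facts}(ii) and Propositions~\ref{prop:rank} and~\ref{prop:lower}, the graph $G$ has no $K_5$ minor and $\gamma(G)\ge\gamma_0$. Deleting an edge lowers the genus by at most one, so $\gamma(G)=\gamma_0$ by Lemma~\ref{lem:critical}. Let $H_0$ be a minor of $G$ that is minimal subject to having genus $\gamma_0$. Then $H_0\in\Ob_{\gamma_0-1}$. By Lemma~\ref{lem:critical}, no edge of $P_\T$ is deleted or contracted in forming $H_0$. All edges of $G$ at an interior white node belong to $P_\T$, so $H_0$ contains $P_\T$ in the stated way.

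We have $|S|=m+|C|$ and $|C|\le\lambda(6N+2m+2)$. Hence $\gamma_0\le c_0\lambda(N+L+\lambda)$ for an absolute constant $c_0$. Let $H$ be the disjoint union of $H_0$ and $g+1-\gamma_0$ copies of $K_{3,3}$. Additivity of the genus gives $H\in\Ob_g$. The bound on the order follows from $|V(G)|=O(|V(R_0)|^2)$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\subsection{Square grids}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $n$ be a positive multiple of four, and let $\T$ be the grid on $\{0,\dots,n\}^2$, with $(a,b)$ black when $a+b$ is even. Write $\bar\imath\in\{0,1\}$ for the parity of $i$. For $0\le i,j\le n$, put
\[
u_i=(0,i),\quad w_j=(n,j),\quad \alpha_i=6+\bar\imath,\quad\beta_j=6+\bar\jmath,\quad\kappa_i=(\bar\imath,0),\quad\kappa'_j=(1-\bar\jmath,0),
\]
and let $L=n/2+7$. Then $\delta(i,j)=2L-2+|i-j|+\bar\imath+\bar\jmath$. A pair is matched exactly when $i-j$ is odd. So (T1) holds, and $\delta(i,j)=2L$ when $|i-j|=1$.

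Consider a tile between rows $i$ and $i+1$. One pair of its opposite corners lies on a shortest $u_i$--$w_{i+1}$ path, and the other on a shortest $u_{i+1}$--$w_i$ path. Identifying either pair lowers the corresponding distance by exactly two. This gives (T2).

Here $\lambda=2$ and $N=n+1$, so Theorem~\ref{thm:tiling} applies for some $n=\Omega(g)$. The interior white nodes $(n/2+a-b,\,1+a+b)$ with $0\le a,b<n/2$ span a square grid in $P_\T$ with $n^2/4$ vertices. This grid is a subgraph of the resulting obstruction.
\end{proof}

\subsection{Lozenge tilings}\label{sec:hexagon}

Let $v_1,v_2,v_3$ be unit vectors at angles $-60^\circ,0^\circ,60^\circ$. Consider the tilings by unit lozenges of the regular hexagon $\{a_1v_1+a_2v_2+a_3v_3:0\le a_k\le n\}$. They correspond to the stacks of cubes in a corner of a box, that is, to the order ideals of $\{1,\dots,n\}^3$. This poset has fewer than $3n$ levels, so some level is an antichain with at least $n^2/3$ elements. Hence there are at least $2^{n^2/3}$ such tilings.

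\begin{lemma}\label{lem:lozenge}
Every such tiling $\T$ has a tight labeling with $N=4n$, $\lambda=\lceil\log_24n\rceil$ and $L=2n+7$.
\end{lemma}
\begin{proof}
Give the origin coordinates $(0,0,0)$, and let a step along an edge in direction $v_k$ increase the $k$th coordinate by one. This is consistent around each tile. Let $\varphi$ be the sum of the coordinates, and color a node black when $\varphi$ is even. The distance between two nodes is at least the $\ell_1$-distance between their coordinate vectors.

For $k\in\{1,3\}$, the tiles with a side parallel to $v_k$ form $n$ strips, which do not cross. Each runs from a boundary edge $\{u,u+v_k\}$ on a side of the hexagon at the origin to an edge $\{w,w+v_k\}$ on the opposite side. The nodes $u,w$ have the same $k$th coordinate, and each other coordinate increases by $n$. Both sides of the strip are paths of length $2n$. Thus each of the pairs $(u,w+v_k)$ and $(u+v_k,w)$ is at distance $2n+1$, and a shortest path for it may cross the strip along any edge of the strip parallel to $v_k$.

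List these $4n$ pairs as $(u_i,w_i)$. Give $u_i$ and $w_i$ the same word, using different words for different $i$. Put $\alpha_i=6+\varphi(u_i)$ and $\beta_i=2L-\alpha_i-(2n+1)$. These integers are at least six and have the required parities. The matched pairs have $\delta(i,i)=2L$. For all $i,j$,
\[
\delta(i,j)\ge\alpha_i+\varphi(w_j)-\varphi(u_i)+\beta_j=2L-(2n+1)+\varphi(w_j)-\varphi(u_j)\ge2L-2.
\]
This gives (T1). Every tile lies in one of the strips. Each pair of its opposite corners lies on a shortest path for one of the two terminal pairs of that strip, which gives (T2).
\end{proof}

\begin{lemma}\label{lem:recover}
A lozenge tiling $\T$ of the hexagon is determined by the abstract graph $P_\T$ together with the names of its boundary nodes.
\end{lemma}
\begin{proof}
Outside the hexagon, add a cycle through the white boundary nodes and a vertex adjacent to all of them. We show that the resulting plane graph is three-connected. The added wheel stays connected when two vertices are deleted. So a cut of size at most two would separate from it a nonempty set $A$ of interior white nodes. Consider the union of the tiles incident with $A$. Every white node on its boundary belongs to the cut. Hence some cycle of $\T$ with at most two white nodes encloses a node of $A$. But a four-cycle of the triangular lattice encloses no lattice point.

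By Whitney's theorem on the uniqueness of plane embeddings~\cite{MT}, the given data determine the embedding of $P_\T$ inside the added cycle. The faces inside this cycle are the black nodes, so $\T$ is determined as a plane graph with named boundary. Opposite sides of a tile are parallel and every strip reaches the boundary, so the directions of all edges are determined as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $n=\lfloor c_1g/\log g\rfloor$ for a sufficiently small constant $c_1>0$. By Lemma~\ref{lem:lozenge} and Theorem~\ref{thm:tiling}, each lozenge tiling $\T$ gives a graph $H_\T\in\Ob_g$ of order $n^{O(1)}$.

Fix a graph $H$ and suppose $H_\T\cong H$. Only $O(n)$ diagonals of $\T$ have an end on the boundary. For each of them, record the corresponding edge of $H$, which of its ends represent boundary nodes, and the names of these nodes. There are $n^{O(n)}$ possible records. Since $P_\T$ is connected, its interior nodes are the vertices of $H$ that can be reached from the interior ends of the recorded edges without using a recorded edge. Thus $H$ and the record determine $P_\T$ with its boundary names. By Lemma~\ref{lem:recover}, they determine $\T$. Therefore
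\[
|\Ob_g|\ge 2^{n^2/3}/n^{O(n)}=2^{\Omega(g^2/\log^2g)}.\qedhere
\]
\end{proof}

\section{Further remarks}\label{sec:remarks}

The main question left open is whether every graph in $\Ob_g$ has $O(g^2)$ vertices. The number of unlabeled $n$-vertex graphs with no $K_5$ minor is $2^{O(n)}$~\cite{AFS}. Hence the bound $g^{2+o(1)}$ stated in~\cite{HK} would show that the exponent $2$ is best possible in both (ii) and (iii) of Theorem~\ref{thm:main}.

We do not draw this conclusion. The proof outlined in~\cite{HK} rests on the statement that an embedded obstruction has only $O(\log g)$ disjoint nested contractible cycles. For orientable surfaces, this appears to be incompatible with Theorem~\ref{thm:main}(ii). By a lemma of Thomassen~\cite{Thomassen}, a grid of side $\Omega(g)$ embedded in a surface of Euler genus $O(g)$ has a subgrid of side $\Omega(\sqrt g)$ that is drawn in a disk in the usual way. Our examples say nothing about obstructions for nonorientable surfaces or for Euler genus.

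For $g=0$ and $g=1$, the graph $K_{3,4g+3}$ is the only member of $\Ob_g$ with $4g+6$ vertices~\cite{Ulrigg}. We do not know whether this holds for every $g$.

\end{document}
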